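\documentclass[letterpaper,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-minimal kinetic coupled gravity on the warped DGP brane: the sign of the coupling and the revival of chaotic inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study inflation on the warped DGP brane with several scalar fields whose kinetic terms couple to the Einstein tensor through a constant matrix $\zeta$. For $\zeta\ge0$ we derive a lower bound on the tensor-to-scalar ratio that holds in slow roll for all couplings, all brane parameters and any number of fields. At $N=60$ it gives $r>0.044$, $0.066$ and $0.078$ for potentials of the type $\sigma\phi$, $\sigma\phi^2$ and $\sigma\phi^3$, above the present limit $r<0.034$. We then show that a negative coupling revives all three. In a three-field model with a convex potential, one field locks the Hubble rate, and its partner acquires a very small kinetic term and generates a red curvature spectrum. The locked stage passes into ordinary slow roll without ghost or gradient instability. Explicit examples with $N\simeq56$ have $n_s\simeq0.97$ and $r\simeq0.002$, $0.006$ and $0.017$.
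\end{abstract}

\maketitle

\section{Introduction}

In braneworld models, matter is confined to a hypersurface while gravity also probes the surrounding bulk. Four-dimensional gravity is recovered through the warping of the bulk in the model of Randall and Sundrum \cite{RS}, and through a curvature term on the brane in that of Dvali, Gabadadze and Porrati (DGP) \cite{DGP}. The warped DGP model contains both ingredients \cite{MMT}.

Inflationary models are tested through the spectral index $n_s$, its running $\alpha_s$ and the tensor-to-scalar ratio $r$. The Planck, SPT, ACT and BICEP/Keck data give \cite{BK,Balk}
\begin{equation}\label{data}
r<0.034\quad(95\%~{\rm CL}),\qquad n_s=0.9682\pm0.0032 .
\end{equation}
Adding DESI gives $n_s=0.9728\pm0.0029$ and hardly changes the limit on $r$. Convex potentials are therefore in serious difficulty. One possible remedy is a coupling $\zeta$ of the kinetic term to the Einstein tensor, which increases the friction when it is positive \cite{GK}.

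Darabi, Parsiya and Atazadeh \cite{DPA} placed this coupling on the warped DGP brane. From a numerical study of four positive values of $\zeta$, they found that $V=\sigma\phi$, $\sigma\phi^2$ and $\sigma\phi^3$ best fit the Planck and BICEP2 data then available. In four dimensions, Tsujikawa \cite{Tsu} had obtained $r=16n/[2(n+2)N+n]$ for $V=\sigma\phi^n$ at high friction. Avdeev and Toporensky \cite{AT} later argued that a single field with a power-law potential and $\zeta>0$ is ruled out, and left $\zeta<0$ open. With the ACT data, Gao et al.\ \cite{Gao} found the linear potential to be marginal at high friction, while shallower monomials fare better. In Einstein gravity, sums of monomials do not lower $r$ \cite{AL,Piao}, and the known way out is a spectator field that acts after inflation \cite{MTY}.

Here we go beyond these studies in four respects. First, we allow any number of fields and a matrix of couplings, and we use the five-dimensional normalization of the graviton. Second, we replace the sampling of parameters by a bound valid for all $\zeta\ge0$, which excludes the three potentials of Ref.~\cite{DPA}. Third, we construct a model with negative couplings in which the same three potentials fit Eq.~(\ref{data}), with the curvature perturbation generated entirely during inflation. Fourth, we establish the linear stability of this model through its passage to ordinary slow roll.

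The construction uses three known ingredients: the de Sitter solution with $3|\zeta|H^2=1$ \cite{Sushkov,SSV}, a kinetically coupled spectator \cite{FQP}, and the conversion of its fluctuations by a later stage of inflation \cite{PS}. To our knowledge, their combination and the resulting spectrum are new.

\section{Field equations in the brane scenario}

We take a $Z_2$-symmetric bulk with curvature radius $\ell\le\infty$ and the action
\begin{equation}
S=\frac{m_5^3}{2}\int d^5X\sqrt{-{}^{(5)}g}\left({}^{(5)}R+\frac{12}{\ell^2}\right)+\int d^4x\sqrt{-g}\left(m_5^3K^\pm+L_{\rm brane}\right),
\end{equation}
where $K^\pm$ is the trace of the extrinsic curvature on the two sides of the brane. For a spatially flat FRW brane, the junction condition and the Gauss equation give \cite{MMT}
\begin{equation}\label{gauss}
H^2+\ell^{-2}=\left(\rho_b/6m_5^3\right)^2 .
\end{equation}
Here $\rho_b$ is the energy density derived from $L_{\rm brane}$, including its curvature terms. Dark radiation is diluted by inflation and has been dropped.

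We work on the normal branch, $\rho_b>0$. The other branch has no normalizable massless graviton \cite{BMW} and contains a ghost \cite{GKS}. The two branches have the same limit as $m_5\to0$.

\section{DGP brane with non-minimally kinetic coupled fields}

The brane Lagrangian is
\begin{equation}
L_{\rm brane}=\frac{\mu^2}{2}R-\frac12\left(\delta_{IJ}g^{\mu\nu}-\zeta_{IJ}G^{\mu\nu}\right)\nabla_\mu\phi^I\nabla_\nu\phi^J-V(\phi)-\lambda ,
\end{equation}
with $\zeta$ constant and symmetric. For one field this is the model of Ref.~\cite{DPA}. We set $\lambda=6m_5^3/\ell$ and absorb any other constant into $V$. A centered dot denotes the Euclidean product in field space.

\subsection{Cosmology on the brane}

Put $y=H^2$, $\omega=(y+\ell^{-2})^{1/2}$ and $Q=1+3y\zeta$. Equation (\ref{gauss}) and the field equations become
\begin{gather}
f(y)\equiv3\mu^2y+6m_5^3(\omega-\ell^{-1})=V+\tfrac12\dot\phi\cdot(1+9y\zeta)\dot\phi ,\label{fried}\\
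\frac{d}{dt}\left(a^3Q\dot\phi\right)=-a^3\nabla V .\label{kg}
\end{gather}

\subsection{Effective Planck masses}

The background and its response to a change of density define two masses,
\begin{equation}
M_0^2=\frac{f}{3y}=\mu^2+\frac{2m_5^3}{\omega+\ell^{-1}},\qquad
M_s^2=\frac13\frac{df}{dy}=\mu^2+\frac{m_5^3}{\omega}.
\end{equation}
The graviton zero mode defines a third. Bouhmadi-L\'opez, Maartens and Wands \cite{BMW} found the tensor spectrum
\begin{equation}\label{PT}
P_T=\frac{2y}{\pi^2M_T^2},\qquad
M_T^2=\mu^2+m_5^3\ell\left[\sqrt{1+y\ell^2}-y\ell^2\,{\rm arcsinh}\frac{1}{H\ell}\right],
\end{equation}
together with the relation
\begin{equation}\label{law}
\frac{d}{dy}\frac{M_T^2}{y}=-\frac{M_s^2}{y^2},\qquad\text{that is,}\qquad M_T^2=y\int_y^\infty\frac{M_s^2(y')}{y'^2}\,dy' .
\end{equation}
Define $s=M_s^2/M_0^2$, which lies in $[\frac12,1]$, and $\tau=M_T^2/M_s^2$. Since $\sqrt y\,M_s^2$ increases with $y$, Eq.~(\ref{law}) gives $\tau\ge2/3$. We shall also need
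\begin{equation}\label{mass}
\tau\le\frac{4-1/s}{3}\le1 .
\end{equation}
To prove it, let $\Delta=(4M_s^2-M_0^2-3M_T^2)/y$ and $t=1/(\omega\ell)\in[0,1]$. Using Eq.~(\ref{law}) and $d(yM_0^2)/dy=M_s^2$, we find
\begin{equation}
y^2\frac{d\Delta}{dy}=4y\frac{dM_s^2}{dy}+2(M_0^2-M_s^2)=-\frac{2m_5^3}{\omega}\,\frac{t(1-t)(2+t)}{1+t}\le0 .
\end{equation}
Since $\Delta\to0$ as $y\to\infty$, we have $\Delta\ge0$, which is Eq.~(\ref{mass}). Its first inequality is an equality for a flat bulk.

\section{Inflation}

\subsection{Spectra in the slow-roll regime}

In this subsection and the next we work at leading order in slow roll, with light fields and $Q>0$. As in Refs.~\cite{MWBH,BMW}, the back-reaction of bulk gravitons on the scalar fluctuations is of higher order and is neglected. We evaluate the curvature perturbation on the uniform-density surface where inflation ends, and assume that no further power is added later.

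Let $N$ be the number of e-folds remaining, and let a prime denote $d/dN$. Equations (\ref{fried}) and (\ref{kg}) reduce to $V=f(y)$ and
\begin{equation}\label{flow}
\phi'=u\equiv\frac{Q^{-1}\nabla V}{3y},\qquad \frac{y'}{y}=2\varepsilon=\frac{e}{M_s^2},\qquad e\equiv u\cdot Qu ,
\end{equation}
where $\varepsilon=-\dot H/H^2$. The coupling changes the graviton kinetic term by $\dot\phi\cdot\zeta\dot\phi/2$. For $\zeta\ge0$ this is at most $\varepsilon M_s^2/3$, so Eq.~(\ref{PT}) applies.

In de Sitter space $G^{\mu\nu}=-3yg^{\mu\nu}$, so the fluctuations have kinetic matrix $Q$ and covariance $yQ^{-1}/4\pi^2$ at Hubble exit. With $p=\nabla N$, the $\delta N$ formula \cite{SS} gives
\begin{equation}\label{spectra}
P_R=\frac{yW}{4\pi^2},\qquad W=p\cdot Q^{-1}p,\qquad r=\frac8Z,\qquad Z\equiv M_T^2W .
\end{equation}
Equations (\ref{PT}), (\ref{law}) and (\ref{flow}) give the tensor tilt $n_T=-e/M_T^2$.

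\subsection{Non-negative couplings}

We now follow $Z$ along the trajectory, using the backward transport of $\nabla N$ \cite{YST}. Put $v=Q^{-1}p$. By the definition of $N$ we have $p\cdot u=1$, so $v\cdot Qu=1$ and $v\cdot\nabla V=3y$.

Differentiating $p\cdot u=1$ in field space gives $p_I'=-p_J\partial_Iu^J$. With $y\,dQ/dy=Q-1$ and $\nabla y=yQu/M_s^2$, this reads
\begin{equation}
p'=-\frac{(\nabla^2V)v}{3y}+\frac{1+v\cdot(Q-1)u}{M_s^2}\,Qu ,
\end{equation}
where $\nabla^2V$ is the Hessian matrix. Since $W'=2v\cdot p'-v\cdot Q'v$ and $Q'=(Q-1)e/M_s^2$,
\begin{equation}
W'=-\frac{2\,v\cdot(\nabla^2V)v}{3y}+\frac{2+2v\cdot(Q-1)u-e\,v\cdot(Q-1)v}{M_s^2}.
\end{equation}
Write $v=u/e+\xi$. Then $\xi\cdot Qu=0$, so $\xi$ is the isocurvature part of $v$, and $eW=1+e\,\xi\cdot Q\xi$. The last numerator becomes
\begin{equation}
2+q-e\,\xi\cdot(Q-1)\xi,\qquad q\equiv1-u\cdot u/e<1 .
\end{equation}
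For $n>0$ put $\nu=1-1/n$ and
\begin{equation}
{\cal C}=\nabla^2V-\nu\,\frac{\nabla V\,\nabla V^{T}}{V}=nV^{\nu}\,\nabla^2\!\left(V^{1/n}\right).
\end{equation}
Then $v\cdot(\nabla^2V)v=v\cdot{\cal C}v+3\nu y/M_0^2$. Also, Eq.~(\ref{law}) gives $(M_T^2)'=(\tau-1)e$. Collecting terms, we obtain the identity
\begin{equation}\label{id}
Z'=\tau(3+q-2\nu s)-1-\frac{2M_T^2}{3y}\,v\cdot{\cal C}v-e\,\xi\cdot(Q-\tau)\xi .
\end{equation}

Suppose that $V^{1/n}$ is convex, so that ${\cal C}\ge0$. For $n=1$ this covers every convex potential. For $n\ge1$ it covers all sums $\sum_I\sigma_I|\phi^I|^{n_I}$ with $\sigma_I>0$ and $n_I\ge n$. If $\zeta\ge0$, then $Q\ge1\ge\tau$, and the last term of Eq.~(\ref{id}) cannot be positive. For a single field $\xi=0$, so this term vanishes for either sign of $\zeta$. In both cases Eq.~(\ref{mass}) gives
\begin{equation}
Z'\le g(s)\equiv\tfrac13(4-2\nu s)(4-1/s)-1 .
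\end{equation}
Now $dg/ds=4(s^{-2}-2\nu)/3$. For $s\le1$ the maximum therefore lies at $s=1$ if $\nu\le\frac12$, and at $s=(2\nu)^{-1/2}$ otherwise. Hence $Z'\le b_n$, where
\begin{equation}
b_n=1+\frac2n\quad(n\le2),\qquad b_n=\frac13\left(4-\sqrt{2-2/n}\right)^2-1\quad(n\ge2).
\end{equation}
On the final surface $p$ is parallel to $\nabla V$. Thus $\xi=0$ there, and $Z=\tau/2\varepsilon\le\frac12$ at $\varepsilon=1$. Integration gives our first result,
\begin{equation}\label{bound}
\boxed{\;r\ge\frac{8}{b_nN+1/2}\;}
\end{equation}
for any number of fields, any $\zeta\ge0$, and any $\mu$, $m_5$ and $\ell$.

For $n\le2$ the bound is optimal: its right side is the value of Ref.~\cite{Tsu}, reached by one monomial with $q\to1$ and $m_5\to0$. For $n>2$ the coefficient $1+2/n$ cannot be kept. Indeed, one monomial at high friction in a flat bulk has $Z'=g(s)$, and $g(s)>1+2/n$ when $1/(2\nu)<s<1$.

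The tilt is $1-n_s=-n_T+Z'/Z$. For a single field $r=-8n_T$, so we also have a bound that does not involve $N$,
\begin{equation}\label{tilt}
r\ge\frac{8(1-n_s)}{1+b_n}.
\end{equation}

\subsection{Negative couplings}

Equation (\ref{id}) shows how to escape: an isocurvature direction must have a small eigenvalue of $Q$, which requires a negative coupling. In ordinary slow roll, however, a small eigenvalue $\theta$ contributes about $2\varepsilon/\theta$ to $1-n_s$, which quickly becomes too large. We therefore need a stage in which $H$ is almost constant although the potential is not flat.

From here on we take the limit $m_5\to0$, in which the induced gravity term dominates, and set $\mu=1$. Consider three fields $(\phi,\psi,\chi)$ with
\begin{equation}\label{model}
\zeta={\rm diag}\left(0,-\frac1{V_c},-\frac1{V_c}\right),\qquad
V=\max\left\{\sigma|\Phi|^n,\ \tilde\sigma|\chi|^n\right\},\qquad \Phi=\phi+\gamma\psi ,
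\end{equation}
where $1\le n\le3$ and $0<\gamma\ll1$. The fields $\psi$ and $\chi$ share one coupling, as an $O(2)$ symmetry of the kinetic terms would require. The function $V^{1/n}$ is convex. We use the maximum because it makes $N$ separable; its crease stands for a narrow valley. Define
\begin{equation}
\theta=1-\frac{3H^2}{V_c},\qquad w=\frac{\dot\psi^2}{2V_c},\qquad \varepsilon_\phi=\frac{\dot\phi^2}{2H^2},\qquad \delta=\frac{\gamma^2}{\theta},\qquad N_1=\frac{\Phi_c^2}{2n},
\end{equation}
where $\sigma\Phi_c^n=V_c$.

We start with $\Phi>\Phi_c$, $\theta>0$, and $\chi$ at rest with $x\equiv\tilde\sigma\chi^n/V_c<1$. Then $V=\sigma\Phi^n$ and $\chi$ stays constant. By Eq.~(\ref{kg}), $a^3(\theta\dot\psi-\gamma\dot\phi)$ is conserved, so the expansion drives the system to
\begin{equation}\label{att}
\theta\dot\psi=\gamma\dot\phi,\qquad w\theta^2=\tfrac13\gamma^2\varepsilon_\phi(1-\theta),\qquad \dot\Phi=(1+\delta)\dot\phi .
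\end{equation}
The Friedmann equation becomes
\begin{equation}\label{con}
\frac{V+\dot\phi^2/2}{V_c}-1=(2-3\theta)w-\theta,\qquad w=\frac{\gamma^2\dot\phi^2}{2V_c\theta^2}.
\end{equation}
At fixed $\dot\phi\ne0$, the right side has negative derivative with respect to $\theta$. It falls from $+\infty$ to below $-1$ as $\theta$ runs from $0$ to $1$. There is thus exactly one root $\theta\in(0,1)$, and it is smooth. The background is regular as $V$ passes through $V_c$, and it has three stages.

{\it The locked stage.} For $V>V_c$ and small $\gamma$, Eqs.~(\ref{att}) and (\ref{con}) give
\begin{equation}\label{lock}
2w\simeq\frac{V}{V_c}-1,\qquad \theta\simeq\gamma\sqrt{\frac{\varepsilon_\phi}{3w}}\ll w .
\end{equation}
The motion of $\psi$ cancels the excess potential energy, and $3H^2\simeq V_c$. Meanwhile $\phi$ rolls slowly, with $3H\dot\phi\simeq-dV/d\Phi$. It follows that
\begin{equation}\label{roll}
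\varepsilon_\phi=\frac{n}{4N_1}(1+2w)^{2\nu},\qquad w'=\varepsilon_\phi(1+\delta).
\end{equation}
The locked stage ends after a further $N_0=\int_0^wdw/[\varepsilon_\phi(1+\delta)]$ e-folds. Up to a relative correction $O(\delta)$,
\begin{equation}\label{N0}
N_0=2N_1\,\frac{(1+2w)^{2/n-1}-1}{2-n},
\end{equation}
which is $N_1\ln(1+2w)$ for $n=2$.

{\it The monomial stage.} For $V<V_c$ we have $\theta\simeq1-V/V_c$, and both $w$ and $\delta$ become negligible. This is ordinary inflation with $V=\sigma\Phi^n$.

{\it The valley stage.} When $V$ reaches $xV_c$, the fields $\Phi$ and $\chi$ descend the valley together, and the evolution becomes adiabatic. The slow-roll energy balance along the valley gives
\begin{equation}
dN=\frac{\Phi\,d\Phi}{n}+\theta\,\frac{\chi\,d\chi}{n}.
\end{equation}
Inflation ends near the origin, when $\varepsilon=1$. Apart from a constant of order one, the total number of e-folds is
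\begin{equation}\label{Ntot}
N=N_0+N_1+N_2,\qquad N_2=\frac{\chi^2}{2n}\left(1-\frac{2x}{n+2}\right),\qquad N_\chi\equiv\frac{\partial N}{\partial\chi}=\frac{\chi}{n}(1-x).
\end{equation}

\subsection{Spectra of the locked stage}

Let the observed scales leave the Hubble radius during the locked stage. There $\dot\chi=0$ and $V$ does not depend on $\chi$, so $\delta\chi$ decouples exactly at linear order. Its action is
\begin{equation}\label{Schi}
S_\chi=\frac12\int dt\,d^3x\,a^3\left[\theta\,\delta\dot\chi^2-\left(\theta+\tfrac23\varepsilon(1-\theta)\right)\frac{(\partial\delta\chi)^2}{a^2}\right].
\end{equation}
Because $2\varepsilon(1-\theta)=-\theta'$ and $\theta$ varies slowly, the sound speed is close to one. Each mode freezes with power $H^2/(4\pi^2\theta)$ and stays constant until the valley stage.

The fields $\phi$ and $\psi$ enter $N$ only through $\Phi$, whose fluctuation is of order $H/2\pi$. They add a term of order $1/2\varepsilon_\phi$ to $N_\chi^2/\theta$, which is about one per cent in the examples below. Therefore
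\begin{equation}
P_R\simeq\frac{V_c\,N_\chi^2}{12\pi^2\theta}.
\end{equation}
The observed amplitude fixes the common scale of $V_c$, $\sigma$ and $\tilde\sigma$.

The factor $N_\chi$ is the same for all modes, so $1-n_s=-\theta'/\theta$. Here $\theta\propto V^\nu w^{-1/2}$ and $V=V_c(1+2w)$. The gravitons have kinetic and gradient coefficients ${\cal G}_T=1+w$ and ${\cal F}_T=1-w$, and $P_T=2H^2{\cal G}_T^{1/2}/(\pi^2{\cal F}_T^{3/2})$ \cite{Tsu,KYY}. We arrive at our second result,
\begin{equation}\label{pred}
\boxed{\;1-n_s=\varepsilon_\phi(1+\delta)\left[\frac1{2w}-\frac{2\nu}{1+2w}\right],\qquad
r=\frac{4n\theta}{N_2}\,\frac{1-2x/(n+2)}{(1-x)^2}\,\frac{(1+w)^{1/2}}{(1-w)^{3/2}}\;}
\end{equation}
with $\theta$ and $\varepsilon_\phi$ given by Eqs.~(\ref{lock}) and (\ref{roll}). The running and the tensor tilt are
\begin{equation}\label{run}
\alpha_s=\varepsilon_\phi(1+\delta)\frac{d(1-n_s)}{dw},\qquad n_T=-\varepsilon_\phi(1+\delta)\frac{2+w}{1-w^2}.
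\end{equation}
The spectrum is red for $1\le n\le3$ and $0<w<1$. The ratio $r$ is proportional to $\gamma$, while $n_s$ is almost independent of it. For $n=1$ and small $\delta$ we find simply $n_s=1-1/(2N_0)$ and $\alpha_s=-2(1-n_s)^2$.

\subsection{Stability}

The gravitons are stable for $w<1$, that is, for $V<3V_c$, and we start the evolution in this range. The field $\chi$ is stable by Eq.~(\ref{Schi}), since $\theta$ is positive and grows with time.

The pair $(\psi,\phi)$ consists of a Horndeski field and a minimally coupled scalar. For such a system it is known \cite{KYY,DT} that, at short wavelengths, the latter propagates with unit speed, and the other mode has kinetic and gradient coefficients
\begin{equation}
{\cal G}_S=\frac{\Sigma\,{\cal G}_T^2}{\Theta^2}+3{\cal G}_T,\qquad
{\cal F}_S=\frac1a\frac{d}{dt}\left(\frac{a\,{\cal G}_T^2}{\Theta}\right)-{\cal F}_T-\frac{{\cal G}_T^2\dot\phi^2}{2\Theta^2}.
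\end{equation}
For our coupling, $\Theta=H(1+3w)$ and $\Sigma=\dot\psi^2/2-3H^2(1+6w)$ \cite{Tsu}. The exact equation for $\dot H$ is
\begin{equation}
\varepsilon(1+w)=\varepsilon_\phi+\frac{3\theta w}{1-\theta}+\frac{\dot w}{H}.
\end{equation}
Using it to eliminate $\dot w$, we obtain, without approximation,
\begin{gather}
{\cal G}_S=\frac{3w(1+w)}{(1+3w)^2}\left[4w+\frac{\theta(1+w)}{1-\theta}\right],\qquad {\cal F}_S=\frac{w\,F}{(1+3w)^2},\\
F=4w(1+3w)+\frac{3\theta(1+w)(1-3w)}{1-\theta}+6\varepsilon(1+w)^2-4\varepsilon_\phi(1+w).
\end{gather}
Thus ${\cal G}_S>0$, and there is no ghost. In the locked stage $w\gg\theta,\varepsilon_\phi$, so $F\simeq4w(1+3w)>0$. In the monomial stage $\varepsilon\simeq\varepsilon_\phi$, so $F\simeq3\theta/(1-\theta)+2\varepsilon>0$.

It remains to examine the crossover, where $w$, $\theta$ and $\varepsilon_\phi\simeq n/4N_1$ are all small. To leading order, Eq.~(\ref{con}) gives $(2w-\theta)'=2\varepsilon_\phi$, and Eq.~(\ref{att}) says that $w\theta^2=\gamma^2\varepsilon_\phi/3$ is constant. Hence $\varepsilon=\varepsilon_\phi\theta/(\theta+4w)$, and
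\begin{equation}
(\theta+4w)F=3\theta^2+2\varepsilon_\phi\theta+16w\,(w+\theta-\varepsilon_\phi).
\end{equation}
The inequality of arithmetic and geometric means gives
\begin{equation}
w+\theta\ge3\left(w\theta^2/4\right)^{1/3}=3\left(\gamma^2\varepsilon_\phi/12\right)^{1/3}.
\end{equation}
This is at least $\varepsilon_\phi$ when $\gamma\ge\frac23\varepsilon_\phi$. The passage to ordinary inflation is therefore free of gradient instabilities if
\begin{equation}\label{stab}
\gamma\ge\frac{n}{6N_1}.
\end{equation}

\section{Observational constraint}

Table \ref{t1} evaluates the bounds (\ref{bound}) and (\ref{tilt}). Table \ref{t2} evaluates Eqs.~(\ref{N0}), (\ref{Ntot}), (\ref{pred}) and (\ref{run}) for
\begin{equation}\label{par}
N_1=35,\qquad x=\tfrac14,\qquad \gamma=\frac{n}{4N_1}.
\end{equation}
This choice satisfies Eq.~(\ref{stab}) with a margin of $50\%$, and the fields enter the valley with $\varepsilon<0.12$. All entries come from the closed formulas above. We compare them with the published limits and have not made a likelihood analysis.

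The entries of Table \ref{t2} are leading-order values. The corrections to $n_s$ are of order $\alpha_s$, and are absorbed by moving the pivot by about one e-fold. The relative corrections to $r$ are of order $1/N_2$ and $n_T$.

\begin{table}[ht]
\caption{\label{t1}Lower bounds for non-negative couplings, rounded down. The last column applies to a single field and uses $n_s\le0.9786$, the $2\sigma$ upper value with DESI.}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Potential & $b_n$ & least $r$ at $N=60$ & least $N$ for $r<0.034$ & least $r$ from Eq.~(\ref{tilt})\\ \hline
$\sigma\phi^{1/2}$ & 5 & 0.026 & 46 & 0.028\\
$\sigma\phi^{2/3}$ & 4 & 0.033 & 58 & 0.034\\
$\sigma\phi$ & 3 & 0.044 & 78 & 0.042\\
$\sigma\phi^2$ & 2 & 0.066 & 117 & 0.057\\
$\sigma\phi^3$ & 1.699 & 0.078 & 138 & 0.063\\
$\sigma\phi^4$ & 1.567 & 0.084 & 149 & 0.066\\
$\sigma\phi^5$ & 1.494 & 0.088 & 157 & 0.068\\
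\hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{\label{t2}The model (\ref{model}) with the parameters (\ref{par}). The values of $w$ and $\theta$ refer to the pivot scale. In each row $N\simeq56$.}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$n$ & $w$ & $\theta$ & $N_0$ & $N_2$ & $n_s$ & $r$ & $\alpha_s$ & $n_T$\\ \hline
1 & 0.125 & 0.0010 & 17 & 4 & 0.970 & 0.0019 & $-0.0018$ & $-0.016$\\
2 & 0.25 & 0.0024 & 13 & 8 & 0.969 & 0.0065 & $-0.0028$ & $-0.056$\\
3 & 0.35 & 0.0044 & 11 & 11 & 0.969 & 0.017 & $-0.0049$ & $-0.13$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{$V=\sigma\phi^{1/2}$ and $V=\sigma\phi^{2/3}$}

Since Eq.~(\ref{bound}) is optimal for $n\le2$, it settles which monomials can respect the limit on $r$ with a non-negative coupling. At $N=60$ the condition is $b_n>3.91$, or $n\lesssim0.69$. These two potentials pass, the second narrowly. The bound shows that the brane cannot improve on their four-dimensional high-friction values \cite{Tsu,Gao}.

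\subsection{$V=\sigma\phi$}

With $\zeta\ge0$, every convex potential has $r\ge16/(6N+1)$, for any number of fields. The limit (\ref{data}) then requires $N>78$, far above the usual range $47$--$57$ \cite{Balk}. For one field, Eq.~(\ref{tilt}) gives $r\ge2(1-n_s)$ whatever the value of $N$.

With negative couplings, the first row of Table \ref{t2} lies within about $1\sigma$ of both determinations of $n_s$. Its value of $r$ is more than twenty times below the bound for $\zeta\ge0$.

\subsection{$V=\sigma\phi^2$}

With $\zeta\ge0$ we need $N>117$. No thermal history with pressure $P\le\rho/3$ allows this. In such a history $\rho a^4$ does not decrease, so at the end of inflation $\rho_ea_e^4\le\rho_{r0}$, the present radiation density. Hence
\begin{equation}
e^N=\frac{a_eH_*}{k}\le\frac{\rho_{r0}^{1/4}}{k}\,\frac{H_*}{\rho_e^{1/4}} .
\end{equation}
Because $M_T\le M_0$ and $M_0$ decreases with $H$, the mass $M_T$ at Hubble exit is at most the Planck mass measured at nucleosynthesis. Equation (\ref{PT}) with $r<0.034$ and $P_R=2.1\times10^{-9}$ then gives $H_*<4.6\times10^{13}$ GeV. With $\rho_{r0}^{1/4}=2.4\times10^{-4}$ eV, $k=0.05\,{\rm Mpc}^{-1}$ and $\rho_e^{1/4}>1$ MeV, we find $N<101$.

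With negative couplings, the second row of Table \ref{t2} has $n_s=0.969$, and $r$ is a factor of five below the observational limit. The stability range $w<1$ extends about twenty e-folds before the pivot.

\subsection{$V=\sigma\phi^3$ and steeper potentials}

With $\zeta\ge0$ these potentials need $N>138$, and are excluded by the same argument. For $n=3$, the brane can raise the coefficient of $N$ in Eq.~(\ref{bound}) by at most $2\%$ above its four-dimensional value $5/3$.

With negative couplings the cubic potential is viable, but it is the most constrained of the three. Its tensor spectrum is about $30\%$ higher two e-folds before the pivot, where BICEP/Keck is most sensitive, and this is still within the limit. The range $w<1$ extends about nine e-folds before the pivot, which only just covers the observable scales.

All three runnings in Table \ref{t2} are within $1\sigma$ of the Planck value $-0.0045\pm0.0067$ \cite{Planck}. They lie $1.5\sigma$, $1.7\sigma$ and $2.1\sigma$ below the value $0.0062\pm0.0052$ obtained with ACT \cite{ACT}.

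\section{Conclusion and remarks}

We have studied kinetically coupled inflation on the warped DGP brane for any number of fields, and compared monomial potentials with the present data. Our findings are as follows.
\begin{itemize}
\item For $\zeta\ge0$ and convex $V^{1/n}$, slow roll implies $r\ge8/(b_nN+1/2)$ for all brane parameters. The bound is optimal for $n\le2$. It also holds for a single slowly rolling field with a negative coupling.
\item Consequently, in the single-field model of Ref.~\cite{DPA}, no slow-roll trajectory on the normal branch with $V=\sigma\phi$, $\sigma\phi^2$ or $\sigma\phi^3$ satisfies the present limits.
\item In the model (\ref{model}), all three potentials give $n_s\simeq0.97$ with $r$ between $0.002$ and $0.02$. The potential is convex, and no curvaton or waterfall field is needed.
\item The locked stage ends smoothly. It has no ghost, and it has no gradient instability if $V<3V_c$ and $\gamma\ge n/6N_1$.
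\item The examples have a negative running of a few times $10^{-3}$, and a tensor tilt about sixty to seventy times larger in magnitude than $r/8$. A firm detection of positive running would rule them out.
\end{itemize}

The results have three limitations. The bound is a leading-order slow-roll statement and does not cover power generated after inflation. The model (\ref{model}) has been solved in the limit $m_5\to0$, and we have not computed its bulk corrections or its non-Gaussianity. Finally, $n_s$ is fitted through the initial value of $\chi$, and the evolution must begin on the locked branch with $V<3V_c$.

In conclusion, the fate of $V=\sigma\phi$, $\sigma\phi^2$ and $\sigma\phi^3$ depends on the sign of the kinetic coupling. Neither enhanced friction nor the extra dimension can save them, whereas a pair of fields with a negative coupling brings all three into agreement with the present limits on $n_s$ and $r$.

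\end{document}
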